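\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\lipdual}{\Lip_0(M)^\ast}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Normal and sequentially normal functionals]{Normal and sequentially normal functionals on Lipschitz spaces}
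\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga and Perneck\'a proved that normal functionals on $\mathrm{Lip}_0(M)$ are weak$^*$ continuous. We show that the distance from any functional to the predual is at most twice its defect of normality, and that this constant is optimal. We then determine when monotone nets can be replaced by monotone sequences. This fails in ZFC for a space of density $\aleph_1$, which settles problems of Aliaga and Raad. We characterize the spaces for which it holds by a condition that is invariant under uniform homeomorphisms. For subsets of weakly compactly generated spaces, or of spaces with a norming Markushevich basis, it holds exactly when the density of $M$ is a measure-free cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,d)$ is a complete metric space with a base point $0$, and $\Lip_0(M)$ is the Banach space of real Lipschitz functions on $M$ with $f(0)=0$, normed by the Lipschitz constant $\lipnorm{f}$. We write $B$ for its closed unit ball and $B^+$ for the set of non-negative members of $B$. The evaluation functionals span a dense subspace of the \emph{Lipschitz-free space} $\lipfree{M}\subset\lipdual$. This is a predual of $\Lip_0(M)$, and on $B$ it induces the topology of pointwise convergence; see \cite{Weaver}. Aliaga, C\'uth and Vico have recently shown that there is no other predual \cite{ACV}.

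We are concerned with how much of the order structure is needed to recognize the elements of $\lipfree{M}$ inside $\lipdual$.

\begin{definition}
The \emph{defect of normality} of $\phi\in\lipdual$ is
$$
\nu(\phi)=\sup\Big\{\limsup_i\abs{\duality{f_i,\phi}} : (f_i)\text{ is a net in }B^+\text{ decreasing pointwise to }0\Big\}.
$$
The functional $\phi$ is \emph{normal} if $\nu(\phi)=0$. It is \emph{sequentially normal} if $\duality{f_n,\phi}\to0$ for every sequence $(f_n)$ in $B^+$ that decreases pointwise to $0$.
\end{definition}

Weaver proved that positive normal functionals belong to $\lipfree{M}$ \cite[Theorem 2.3]{Weaver2018}, and Aliaga and Perneck\'a removed the positivity assumption \cite[Theorem 2]{AP}. Their theorem is the case $\nu(\phi)=0$ of our first result, whose proof does not rely on it.

\begin{theorem}\label{th:distance}
For every $\phi\in\lipdual$,
$$
\nu(\phi)\leq\dist(\phi,\lipfree{M})\leq2\nu(\phi),
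$$
and both constants are optimal. The inequalities remain valid if only nets with at most $\dens M$ indices are allowed in the definition of $\nu$.
\end{theorem}

In particular, sequences suffice when $M$ is separable. Aliaga asked whether sequential normality always implies normality \cite[Problem 3.2]{Aliaga}. Raad obtained a counterexample from a real-valued measurable cardinal, and asked whether one exists in ZFC \cite[Problem 4.3]{Raad}. It does, already at the first uncountable density. In fact, the bound $\dens M$ in Theorem \ref{th:distance} cannot be lowered at any regular uncountable cardinal.

\begin{theorem}\label{th:example}
Let $\kappa$ be a regular uncountable cardinal. There are a closed bounded set $M\subset C[0,\kappa]$ of density $\kappa$ and a positive $\phi\in\lipdual$ with $\norm{\phi}=\dist(\phi,\lipfree{M})=1$ such that $\duality{f_i,\phi}\to0$ for every bounded, pointwise null net $(f_i)$ with fewer than $\kappa$ indices. In particular, $\phi$ is sequentially normal but not normal.
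\end{theorem}

The construction rests on the concentration argument that Kalton used for the interlacing graphs over $\omega_1$ \cite{Kalton}. The functional is the limit along a filter. That a filter on a complete uniform space can be Cauchy for all countable uniform covers without converging, even in the absence of measurable cardinals, goes back to Pelant \cite{Pelant}.

It remains to decide for which $M$ sequences do suffice. By a \emph{charge} on a set we mean a bounded, finitely additive real measure defined on all of its subsets. For $A\subset M$, put $[A]_\ep=\set{x\in M:d(x,A)<\ep}$.

\begin{definition}
A probability charge $m$ on $M$ is \emph{almost $\sigma$-additive} if $m([A_n]_\ep)\to1$ for every $\ep>0$ and every sequence of sets $A_n$ increasing to $M$. It is \emph{tight} if for every $\ep>0$ there is a finite set $F\subset M$ with $m([F]_\ep)>1-\ep$.
\end{definition}

These notions have counterparts in the theory of uniform measures; see Pachl \cite{Pachl}. Functionals on $\Lip_0(M)$ need not be given by charges, but we will see that charges control all the sequentially normal ones. Recall that a Banach space $X$ has the \emph{Mazur property} if every weak$^\ast$ sequentially continuous element of $X^{\ast\ast}$ belongs to $X$.

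\begin{theorem}\label{th:criterion}
The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item every sequentially normal $\phi\in\lipdual$ is weak$^\ast$ continuous;
\item $\lipfree{M}$ has the Mazur property;
\item every positive sequentially normal $\phi\in\lipdual$ is weak$^\ast$ continuous;
\item every almost $\sigma$-additive probability charge on $M$ is tight.
\end{enumerate}
If they hold for $M$, then they hold for every complete metric space that embeds uniformly into $M$.
\end{theorem}

For two large classes of spaces, condition (iv) depends only on the density. A cardinal $\kappa$ is \emph{measure-free} if every finite $\sigma$-additive measure defined on all subsets of $\kappa$ is concentrated on a countable set. This means that there is no real-valued measurable cardinal $\leq\kappa$. The cardinal $\aleph_1$ is measure-free, and it is consistent with ZFC that all cardinals are \cite[Chapter 10]{Jech}.

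\begin{theorem}\label{th:positive}
Suppose that $M$ embeds uniformly into a Banach space that is weakly countably determined or has a norming Markushevich basis. Then every sequentially normal functional on $\Lip_0(M)$ is weak$^\ast$ continuous if and only if $\dens M$ is measure-free.
\end{theorem}

This covers all subsets of weakly compactly generated spaces, in particular of reflexive spaces and of $c_0(\Gamma)$, and all subsets of $\ell_1(\Gamma)$. The ``only if'' part is Raad's and holds for every $M$. The ``if'' part is related to the completeness theorem of Reynolds and Rice \cite{RR}, which deals with filters on uniform spaces having a point-finite base.

The word ``norming'' cannot be dropped, by Theorem \ref{th:example}, since $C[0,\omega_1]$ has a Markushevich basis. It also follows that $C[0,\omega_1]$ does not embed uniformly into any space with a norming Markushevich basis. For linear embeddings this is due to Russo and Somaglia \cite{RS}, and for the target $c_0(\Gamma)$ to Pelant, Holick\'y and Kalenda \cite{PHK}. We have not been able to decide condition (iv) for $M=\ell_\infty$ when the continuum is measure-free.

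Section \ref{sec:aux} contains two approximation results for functionals on $\Lip_0(M)$. The four theorems are proved in Sections \ref{sec:distance}--\ref{sec:positive}.

We finish with some notation. We assume $M\neq\set{0}$ and put $\rho(x)=d(x,0)$, so that $\abs{f}\leq\rho$ for all $f\in B$. The open ball with center $x$ and radius $r$ is $U(x,r)$. The density $\dens M$ is taken to be $\aleph_0$ when $M$ is finite. We write $f\vee g$ and $f\wedge g$ for the pointwise maximum and minimum, whose Lipschitz constants are at most $\max\set{\lipnorm{f},\lipnorm{g}}$, and $f^\pm=(\pm f)\vee0$. Charges on a set $S$ are identified with the elements of $\ell_\infty(S)^\ast$. A charge $m$ on $M\setminus\set{0}$ defines $Lm\in\lipdual$ by
$$
\duality{f,Lm}=\int\frac{f}{\rho}\,dm .
$$

\section{Monotone nets and approximation by charges}\label{sec:aux}

The first lemma turns a positive null net into a monotone one, with an arbitrarily small loss. Its proof uses de Leeuw's representation of Lipschitz functions by their difference quotients (see \cite{Weaver}).

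\begin{lemma}\label{lm:monotone}
Let $\phi\in\lipdual$ and $c'<c$. Let $(f_i)_{i\in I}$ be a pointwise null net in $B^+$ with $\duality{f_i,\phi}\geq c$ for all $i$. Then there is a net $(g_{i,n})_{(i,n)\in I\times\NN}$ in $B^+$ that decreases pointwise to $0$ and satisfies $\duality{g_{i,n},\phi}\geq c'$ for all $i,n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Stone-\v Cech compactification of the discrete set of pairs $(x,y)$ of distinct points of $M$. Given such a pair, put $z_1=x$ if $x\neq0$ and $z_1=y$ otherwise. Similarly, put $z_2=y$ if $y\neq0$ and $z_2=x$ otherwise. For $f\in\Lip_0(M)$, let $\Phi f,P_1f,P_2f\in C(\Omega)$ be the extensions of the bounded functions
$$
\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)},\qquad P_jf(x,y)=\frac{f(z_j)}{\rho(z_j)}\quad(j=1,2).
$$
The maps $P_j$ are linear contractions that preserve minima, and $P_j\rho=1$. For $\omega\in\Omega$ we have
\begin{equation}\label{eq:local}
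P_jf(\omega)<P_jg(\omega)\text{ for }j=1,2\quad\Longrightarrow\quad\Phi(f\wedge g)(\omega)=\Phi f(\omega).
\end{equation}
Indeed, the inequalities hold on a neighborhood of $\omega$, and $f\wedge g$ agrees with $f$ at both points of any pair in that neighborhood. Since $\Phi$ is a linear isometry, there is a signed Radon measure $\lambda$ on $\Omega$ with $\duality{f,\phi}=\int\Phi f\,d\lambda$ for all $f$. Below, ``a.e.'' refers to $\abs{\lambda}$.

The functions $u_i=\sup_{k\geq i}f_k$ belong to $B^+$ and decrease pointwise to $0$. Let $(v_1,v_2)$ be a weak cluster point of the bounded net $(P_1f_i,P_2f_i)$ in $L_2(\abs{\lambda})\oplus L_2(\abs{\lambda})$. For each $i$ and $j$,
\begin{equation}\label{eq:v}
v_j\leq P_ju_i\quad\text{a.e.}
\end{equation}
By Mazur's theorem, there is a sequence $(h_n)$ of convex combinations of the $f_i$ such that $P_jh_n\to v_j$ in norm and a.e., for $j=1,2$. Note that $h_n\in B^+$ and $\duality{h_n,\phi}\geq c$.

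Fix $\ep>0$ and put $\eta_n=4^{-n}\ep$. By Egorov's theorem, after passing to a subsequence there is a Borel set $E\subset\Omega$ with $\abs{\lambda}(\Omega\setminus E)<\ep$ on which $\abs{P_jh_n-v_j}\leq\eta_n$ for all $n,j$. Then $k_n=h_n+2\eta_n\rho$ satisfies
\begin{equation}\label{eq:k}
v_j+\eta_n\leq P_jk_n\leq v_j+3\eta_n\quad\text{on }E.
\end{equation}
Define
$$
w_{i,n}=(u_i+4\eta_n\rho)\wedge k_1\wedge\dots\wedge k_n .
$$
This net lies in $(1+\ep)B^+$ and decreases pointwise to $0$. By \eqref{eq:v} and \eqref{eq:k}, the images under $P_j$ of $u_i+4\eta_n\rho,k_1,\dots,k_{n-1}$ are all at least $v_j+4\eta_n>P_jk_n$ a.e.\ on $E$. So \eqref{eq:local} gives $\Phi w_{i,n}=\Phi k_n$ a.e.\ on $E$, and therefore
$$
\duality{w_{i,n},\phi}\geq\duality{k_n,\phi}-2(1+\ep)\ep\geq c-\ep\norm{\phi}-2(1+\ep)\ep .
$$
If $\ep$ is small enough, $g_{i,n}=w_{i,n}/(1+\ep)$ is as required.
\end{proof}

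\begin{lemma}\label{lm:sequential}
A functional $\phi\in\lipdual$ is sequentially normal if and only if it is weak$^\ast$ sequentially continuous.
\end{lemma}

\begin{proof}
Only one implication needs proof. Suppose that $(f_n)\subset B$ is pointwise null and $\duality{f_n,\phi}\not\to0$. Replacing $(f_n)$ by a subsequence of $(f_n^+)$ or $(f_n^-)$, and possibly $\phi$ by $-\phi$, we may assume that $f_n\in B^+$ and $\duality{f_n,\phi}\geq c>0$. The diagonal $(g_{n,n})$ of the net given by Lemma \ref{lm:monotone} for $c'=c/2$ shows that $\phi$ is not sequentially normal.
\end{proof}

The next lemma shows that the sequentially normal functionals are the closed linear span of the positive ones.

\begin{lemma}\label{lm:charges}
Let $\phi\in\lipdual$ be sequentially normal and $\ep>0$. Then there are positive charges $m^+,m^-$ on $M\setminus\set{0}$ such that $Lm^+$ and $Lm^-$ are sequentially normal and $\norm{\phi-Lm^++Lm^-}<\ep$.
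\end{lemma}

\begin{proof}
For $\eta>0$, let
$$
p(\eta)=\sup\set{\duality{f,\phi}:f\in B,\ \abs{f}\leq\eta\rho}.
$$
By Lemma \ref{lm:sequential}, $p(\eta)\to0$ as $\eta\to0$. Fix $\eta\leq\frac12$ with $p(\eta)<\ep$. Embed $\Lip_0(M)$ into $\Lip_0(M)\oplus_\infty\ell_\infty(M\setminus\set{0})$ by $f\mapsto(f,f/(\eta\rho))$. The norm of $\phi$ on the image is $p(\eta)$. The Hahn-Banach theorem thus gives $\psi\in\lipdual$ and a charge $m$ with
$$
\phi=\psi+Lm\qquad\text{and}\qquad\norm{\psi}+\eta\norm{m}=p(\eta).
$$
Let $m=m^+-m^-$ be the Jordan decomposition. As $\norm{\psi}<\ep$ and $0\leq m^\pm\leq\abs{m}$, it is enough to prove that $L\abs{m}$ is sequentially normal.

Let $(g_n)\subset B^+$ decrease pointwise to $0$ and put $\ell=\lim_n\duality{g_n,L\abs{m}}\geq0$. The functions $w_n=\eta(\rho-g_n)$ belong to $B^+$ and increase to $\eta\rho$. Given $f\in B$ with $\abs{f}\leq\eta\rho$, the truncations $f_n=(f\wedge w_n)\vee(-w_n)$ belong to $B$ and converge pointwise to $f$. Moreover,
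$$
\duality{f_n,\phi}\leq\norm{\psi}+\duality{w_n,L\abs{m}}=p(\eta)-\eta\duality{g_n,L\abs{m}} .
$$
By Lemma \ref{lm:sequential}, $\duality{f,\phi}\leq p(\eta)-\eta\ell$. Taking the supremum over $f$ yields $\ell=0$.
\end{proof}

\section{Proof of Theorem \ref{th:distance}}\label{sec:distance}

Let $D=\dist(\phi,\lipfree{M})$. If $(f_i)\subset B$ is pointwise null and $\mu\in\lipfree{M}$, then $\duality{f_i,\mu}\to0$, so $\limsup_i\abs{\duality{f_i,\phi}}\leq\norm{\phi-\mu}$. Hence $\nu(\phi)\leq D$.

For the second inequality, choose $\Psi$ in the unit ball of $\Lip_0(M)^{\ast\ast}$ that vanishes on $\lipfree{M}$ and satisfies $\duality{\phi,\Psi}=D$. Fix a dense set $Z\subset M$ with $\abs{Z}\leq\dens M$. Let $I$ be the directed set of pairs $(F,n)$ with $F\subset Z$ finite and $n\in\NN$, so that $\abs{I}\leq\dens M$. For $i=(F,n)$, Goldstine's theorem gives $f_i\in B$ with $\abs{f_i}<\frac1n$ on $F$ and $\duality{f_i,\phi}>D-\frac1n$. The net $(f_i)$ converges to $0$ on $Z$, hence on $M$. If $c<D/2$, then eventually
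$$
\duality{f_i^+,\phi}+\duality{f_i^-,-\phi}>2c ,
$$
so one of the two summands exceeds $c$ on a cofinal subset of $I$. Lemma \ref{lm:monotone}, applied on that subset, shows that $\nu(\phi)\geq c$ and uses only nets with at most $\dens M$ indices. Thus $D\leq2\nu(\phi)$.

To see that the constants are optimal, let $M\subset\ell_1$ consist of $0$ and the unit vector basis. Then $\Lip_0(M)=\ell_\infty$ and $\lipfree{M}=\ell_1$, isometrically and with the usual order. Let $\phi_1,\phi_2$ be the limits along two distinct free ultrafilters on $\NN$. The indicator functions of the tails of $\NN$ show that $\nu(\phi_1)=\dist(\phi_1,\ell_1)=1$. On the other hand, $\nu(\phi_1-\phi_2)\leq1$, because both functionals map $B^+$ into $[0,1]$. Take a sequence of signs with $\phi_1$-limit $1$ and $\phi_2$-limit $-1$. Its tails form a pointwise null sequence in $B$, so $\dist(\phi_1-\phi_2,\ell_1)=2$. \qed

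\section{Proof of Theorem \ref{th:example}}\label{sec:example}

Write $[C]^k$ for the family of $k$-element subsets of $C$. A \emph{club} is a closed unbounded subset of $\kappa$. We use that the intersection of fewer than $\kappa$ clubs is a club \cite[Chapter 8]{Jech}. For $\tau=\set{\beta_1<\dots<\beta_k}\in[\kappa]^k$, put
$$
x_\tau=\frac1k\sum_{i=1}^k\mathbf{1}_{[0,\beta_i]}\in C[0,\kappa].
$$
Let $M$ be the closure of the set formed by $0$ and all the $x_\tau$. It has density $\kappa$, since the points $x_{\set{\beta}}$ are $1$-separated. Its elements are non-increasing continuous functions from $[0,\kappa]$ to $[0,1]$ that vanish at $\kappa$. The following claim is a version of Kalton's argument from \cite{Kalton}.

\begin{claim}\label{cl:club}
For every partition of $[\kappa]^k$ into countably many pieces, there are a piece $A$ and a club $C$ such that each $\tau\in[C]^k$ admits $\sigma\in A$ with $\norm{x_\sigma-x_\tau}\leq1/k$.
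\end{claim}

\begin{proof}[Proof of Claim \ref{cl:club}]
Say that $s\in[\kappa]^k$ is \emph{good} for a piece $A$ if $s\in A$. Recursively, say that $s\subset\kappa$ with $\abs{s}<k$ is good for $A$ if $s\cup\set{\alpha}$ is good for $A$ for unboundedly many $\alpha<\kappa$. Since $\kappa$ has uncountable cofinality, downward induction on $\abs{s}$ shows that every $s$ with $\abs{s}\leq k$ is good for some piece. Fix a piece $A$ for which $\varnothing$ is good.

For good $s$ with $\abs{s}<k$ and $\gamma<\kappa$, let $\pi(s,\gamma)$ be the least $\alpha>\max(s\cup\set{\gamma})$ such that $s\cup\set{\alpha}$ is good. Let $C$ be the set of nonzero $\beta<\kappa$ such that $\pi(s,\gamma)<\beta$ whenever $s\subset\beta$ and $\gamma<\beta$. It is a club because $\kappa$ is regular and uncountable.

Given $\tau=\set{\beta_1<\dots<\beta_k}\subset C$, put $\beta_0=0$ and $\alpha_i=\pi(\set{\alpha_1,\dots,\alpha_{i-1}},\beta_{i-1})$ for $i=1,\dots,k$. Then $\sigma=\set{\alpha_1,\dots,\alpha_k}\in A$ and
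$$
\alpha_1<\beta_1<\alpha_2<\beta_2<\dots<\alpha_k<\beta_k .
$$
Thus $k(x_\tau-x_\sigma)$ is the indicator function of the union of the disjoint intervals $(\alpha_i,\beta_i]$.
\end{proof}

For a club $C$ and $n\in\NN$, let
$$
D(C,n)=\set{x_\tau:\tau\subset C\text{ and }\abs{\tau}=2^l\text{ for some }l\geq n}.
$$
These sets form a base of a filter $\mathcal{D}$ on $M$. Put $k=2^n$. Every point of $D(C,n)$ lies within $1/k$ of some $x_{\tau'}$ with $\tau'\in[C]^k$. Indeed, if $\tau=\set{\beta_1<\dots<\beta_{kq}}$, take $\tau'=\set{\beta_q,\beta_{2q},\dots,\beta_{kq}}$. Wherever $x_\tau$ has the value $j/(kq)$, the function $x_{\tau'}$ has the value $\lceil j/q\rceil/k$.

Now let $f\in B$, and partition $[\kappa]^k$ according to the integer part of $kf(x_\sigma)$. Let $A$ and $C=C(f,n)$ be given by Claim \ref{cl:club}. Every point of $D(C,n)$ is within $2/k$ of the set $\set{x_\sigma:\sigma\in A}$, on which the oscillation of $f$ is at most $1/k$. So the oscillation of $f$ on $D(C,n)$ is at most $5/k$. It follows that
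$$
\duality{f,\phi}=\lim_{\mathcal{D}}f
$$
exists for all $f\in\Lip_0(M)$ and defines a positive functional with $\norm{\phi}\leq1$. Moreover,
\begin{equation}\label{eq:concentration}
\abs{f(x)-\duality{f,\phi}}\leq5\cdot2^{-n}\quad\text{for all }f\in B\text{ and }x\in D(C(f,n),n).
\end{equation}

Let $(f_i)_{i\in I}$ be a pointwise null net in $B$ with $\abs{I}<\kappa$, and fix $n$. Then $C=\bigcap_iC(f_i,n)$ is a club. Applying \eqref{eq:concentration} at a single point $x\in D(C,n)$, we get $\limsup_i\abs{\duality{f_i,\phi}}\leq5\cdot2^{-n}$. Since $n$ is arbitrary, $\duality{f_i,\phi}\to0$.

Finally, the functions $e_\alpha(x)=x(\alpha)$, $\alpha<\kappa$, form a net in $B^+$ that decreases pointwise to $0$. But $e_\alpha=1$ on $D(C,1)$ whenever $\min C\geq\alpha$, so $\duality{e_\alpha,\phi}=1$ for all $\alpha$. Hence $1\leq\nu(\phi)\leq\dist(\phi,\lipfree{M})\leq\norm{\phi}\leq1$. \qed

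\section{Proof of Theorem \ref{th:criterion}}\label{sec:criterion}

The equivalence of (i) and (ii) follows from Lemma \ref{lm:sequential}, and (i) trivially implies (iii).

(iii)$\Rightarrow$(iv). Let $m$ be an almost $\sigma$-additive probability charge and define a positive functional by $\duality{f,\phi}=\int f/(1+\rho)\,dm$. Let $(g_n)\subset B^+$ decrease to $0$ and let $\ep>0$. The sets $A_n=\set{g_n<\ep}$ increase to $M$, and $g_n<2\ep$ on $[A_n]_\ep$. So
$$
\duality{g_n,\phi}\leq2\ep+m(M\setminus[A_n]_\ep)\to2\ep .
$$
Thus $\phi$ is sequentially normal, and $\phi\in\lipfree{M}$ by (iii). In particular, $\duality{d(\cdot,F),\phi}\to0$ along the finite sets $F\ni0$. Almost $\sigma$-additivity, applied to the balls $U(0,n)$, gives $m(\rho>R)\to0$ as $R\to\infty$. Tightness now follows from
$$
m(M\setminus[F]_\ep)\leq m(\rho>R)+\frac{1+R}{\ep}\duality{d(\cdot,F),\phi}.
$$

(iv)$\Rightarrow$(i). By Lemma \ref{lm:charges}, it suffices to prove that $Lm\in\lipfree{M}$ whenever $m$ is a probability charge on $M\setminus\set{0}$ such that $Lm$ is sequentially normal. We regard $m$ as a charge on $M$. Testing $Lm$ on the sequences $\rho\wedge\frac1n$ and $(\rho-n)^+$, we obtain
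\begin{equation}\label{eq:ends}
m(\rho\leq\tfrac1n)\to0\qquad\text{and}\qquad m(\rho\geq2n)\to0 .
\end{equation}
Let $A_n$ increase to $M$, where we may assume $0\in A_1$. The functions $d(\cdot,A_n)\in B^+$ decrease to $0$, and
$$
m(M\setminus[A_n]_\ep)\leq m(\rho>R)+\frac{R}{\ep}\duality{d(\cdot,A_n),Lm}
$$
for all $R,\ep>0$. Hence $m$ is almost $\sigma$-additive, and it is tight by (iv).

Let $(f_i)$ be a net in $B^+$ decreasing to $0$. Given $r,\ep>0$, choose a finite set $F$ with $m([F]_\ep)>1-\ep$. Then
$$
0\leq\duality{f_i,Lm}\leq m(\rho\leq r)+\ep+\frac{\ep+\max_Ff_i}{r}.
$$
Pass to the limit in $i$, then let $\ep\to0$, and finally let $r\to0$ using \eqref{eq:ends}. This shows that $Lm$ is normal, so $Lm\in\lipfree{M}$ by Theorem \ref{th:distance}.

For the last assertion, assume that $M$ satisfies (iv) and that $u\colon N\to M$ is a uniform embedding. Let $m$ be an almost $\sigma$-additive probability charge on $N$. For every $\ep>0$ there is $\delta>0$ such that $[u^{-1}(A)]_\delta\subset u^{-1}([A]_\ep)$ for all $A\subset M$. So the image charge $m\circ u^{-1}$ is almost $\sigma$-additive, hence tight. Preimages under $u$ of sufficiently small balls have diameter less than any prescribed $\ep$, so $m$ is tight as well. \qed

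\section{Proof of Theorem \ref{th:positive}}\label{sec:positive}

We first recall the two classes involved. A Banach space $X$ is \emph{weakly countably determined} (WCD) if there are weak$^\ast$ compact sets $L_n\subset X^{\ast\ast}$, $n\in\NN$, such that for all $x\in X$ and $z\in X^{\ast\ast}\setminus X$ some $L_n$ contains $x$ but not $z$. We use the following facts from \cite{Vasak}; see also \cite[Chapter VI]{DGZ}. Weakly compactly generated spaces are WCD, and so are closed subspaces of WCD spaces. Every WCD space admits a bounded linear injection into some $c_0(\Gamma)$. A WCD space whose points are separated by countably many functionals is separable.

A \emph{norming Markushevich basis} of $X$ is a biorthogonal system $(e_\gamma,e_\gamma^\ast)_{\gamma\in\Gamma}$ such that the $e_\gamma$ span a dense subspace and $V=\lspan\set{e^\ast_\gamma:\gamma\in\Gamma}$ is $r$-norming for some $r\in(0,1]$. The latter means that $\sup\set{f(x):f\in V,\ \norm{f}\leq1}\geq r\norm{x}$ for all $x\in X$.

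To exploit the hypothesis on the density, we must extract a genuinely $\sigma$-additive measure from an almost $\sigma$-additive charge. This is done in the next lemma. Let $K\subset M$, and let a finite subset $s(y)$ of a set $\Gamma$ be assigned to each $y\in K$. An \emph{$(x,t)$-transversal} is a finite subset of $\Gamma$ that meets $s(y)$ for every $y\in K\cap U(x,t)$. For $\Lambda\subset\Gamma$, let $n_\Lambda(x,t)$ be the least cardinality of an $(x,t)$-transversal contained in $\Lambda$, or $\infty$ if there is none.

When this number is finite, only finitely many transversals in $\Lambda$ attain it. Indeed, for each finite set $F'$ that is not a transversal, fix $y(F')\in K\cap U(x,t)$ with $s(y(F'))\cap F'=\varnothing$. Any smallest transversal is built from $\varnothing$ in $n_\Lambda(x,t)$ steps, each of which adds to the current set $F'$ a point of the finite set $s(y(F'))$.

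\begin{lemma}\label{lm:transversal}
Let $m$ be an almost $\sigma$-additive probability charge on $M$, and assume that $\abs{\Gamma}$ is measure-free. Given $0<a<b$ and $N\in\NN$, put
$$
Z(\Lambda)=\set{x\in M:d(x,K)<a,\ n_\Lambda(x,b)\leq N}.
$$
Then $m(Z(\Gamma\setminus\Gamma_0))=0$ for some countable $\Gamma_0\subset\Gamma$.
\end{lemma}

\begin{proof}
The set $Z(\Lambda)$ increases with $\Lambda$, so the infimum $p$ of $m(Z(\Gamma\setminus\Gamma_0))$ over all countable $\Gamma_0$ is attained. Suppose that $p>0$, and put $\delta=(b-a)/(2N+2)$.

Fix $\Lambda\subset\Gamma$ with countable complement. For $x\in Z(\Lambda)$, the $N+1$ numbers $n_\Lambda(x,a+2l\delta)$, $l=1,\dots,N+1$, are non-decreasing and lie in $\set{1,\dots,N}$. Two consecutive ones must be equal. Hence there are $t\geq a+3\delta$ and $W\subset Z(\Lambda)$ with $m(W)\geq p/N$ such that
$$
n_\Lambda(x,t-\delta)=n_\Lambda(x,t+\delta)\leq N\quad\text{for all }x\in W.
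$$
For $x\in W$, choose a smallest $(x,t+\delta)$-transversal $F(x)$ in $\Lambda$. For $x'\in M$, let $G(x')$ be the union of all smallest $(x',t)$-transversals in $\Lambda$; it is finite, possibly empty. If $x\in W$ and $d(x,x')<\delta$, then
$$
U(x,t-\delta)\subset U(x',t)\subset U(x,t+\delta).
$$
So $F(x)$ is a smallest $(x',t)$-transversal in $\Lambda$, and $F(x)\subset G(x')$.

Consider the positive charge on $\Lambda$ given by
$$
\theta(A)=\int_W\abs{F(x)\cap A}\,dm(x).
$$
If $A_j$ decreases to $\varnothing$, the sets $C_j=\set{x':G(x')\cap A_j=\varnothing}$ increase to $M$, and $F(x)\cap A_j=\varnothing$ for $x\in W\cap[C_j]_\delta$. Thus $\theta(A_j)\leq N\,m(M\setminus[C_j]_\delta)\to0$. Hence $\theta$ is $\sigma$-additive, so it is concentrated on a countable set $\Gamma'\subset\Lambda$. This means that $m(\set{x\in W:F(x)\not\subset\Gamma'})=0$. Consequently, the set
$$
H(\Gamma')=\set{x:d(x,K)<a\text{ and }s(y)\cap\Gamma'\neq\varnothing\text{ for all }y\in K\cap U(x,a+2\delta)}
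$$
satisfies $m(H(\Gamma'))\geq p/N$. Repeating the argument, we obtain pairwise disjoint countable sets $\Gamma_1,\Gamma_2,\ldots$ with $m(H(\Gamma_l))\geq p/N$ for all $l$.

Let $D_j$ be the set of all $x'\in M$ such that either $d(x',K)\geq a+\delta$, or $\abs{s(y)}\leq j$ for some $y\in K\cap U(x',a+\delta)$. These sets increase to $M$, so we may fix $j$ with $m(M\setminus[D_j]_\delta)<p/(2N)$. If $x\in[D_j]_\delta$ and $d(x,K)<a$, then $\abs{s(y)}\leq j$ for some $y\in K\cap U(x,a+2\delta)$. So each point of $[D_j]_\delta$ belongs to at most $j$ of the sets $H(\Gamma_l)$, and
$$
\sum_{l=1}^\infty m\big(H(\Gamma_l)\cap[D_j]_\delta\big)\leq j .
$$
This is impossible, since every term is at least $p/(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
We use condition (iv) of Theorem \ref{th:criterion}. Necessity is proved as in \cite{Raad}. Let $Z_n$ be a maximal $\frac1n$-separated subset of $M$, so that $\bigcup_nZ_n$ is dense. If $\dens M$ is not measure-free, this union carries a $\sigma$-additive probability charge that vanishes on points. Some $Z_n$ has positive measure, while $[F]_{1/(2n)}\cap Z_n$ is finite for every finite $F$. So this charge is not tight.

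Conversely, assume that $\dens M$ is measure-free, and let $X$ be the Banach space into which $M$ embeds. If $X$ is WCD, we replace it by the closed span of the image of $M$. We then fix a bounded linear injection $T\colon X\to c_0(\Gamma)$ and discard the coordinates that vanish on $T(X)$. If $X$ has a norming Markushevich basis, we replace $X$ by the closed span of at most $\dens M$ basis vectors that contains the image of $M$. The corresponding subsystem is again a norming Markushevich basis. We normalize it so that $\norm{e_\gamma^\ast}=1$, and define $T\colon X\to c_0(\Gamma)$ by $Tx=(e_\gamma^\ast(x))_\gamma$.

In both cases $\abs{\Gamma}\leq\dens M$, so $\abs{\Gamma}$ is measure-free. By Theorem \ref{th:criterion}, it suffices to verify (iv) for $X$. Write $y_\gamma=(Ty)(\gamma)$, and consider the finite sets $s_k(y)=\set{\gamma:\abs{y_\gamma}>1/k}$ for $k\in\NN$.

\begin{claim}\label{cl:cover}
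There are sets $K_n\subset X$, $n\in\NN$, such that every countable $\Gamma_0\subset\Gamma$ admits a separable subspace $Y\subset X$ and $c\in(0,1]$ with the following property. Whenever $d(x,Y)>\ep>0$, there are $n,k\in\NN$ and a finite $F\subset\Gamma\setminus\Gamma_0$ such that
\begin{equation}\label{eq:cover}
x\in K_n\quad\text{and}\quad F\cap s_k(y)\neq\varnothing\ \text{ for all }y\in K_n\cap U(x,c\ep).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cover}]
Suppose first that $X$ is WCD. We may assume that the family $(L_n)$ covers $X$ and is closed under finite intersections. Put $K_n=L_n\cap X$, $c=1$ and
$$
Y=\set{y\in X:y_\gamma=0\text{ for all }\gamma\notin\Gamma_0}.
$$
This is a WCD space whose points are separated by countably many functionals, so it is separable. If $d(x,Y)>\ep$, the weak$^\ast$ compact set
$$
(x+\ep B_{X^{\ast\ast}})\cap\bigcap\set{L_n:x\in L_n}
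$$
is contained in $X\setminus Y$. Extend the coordinates $y\mapsto y_\gamma$ to weak$^\ast$ continuous functionals on $X^{\ast\ast}$. Our set is then covered by the upward directed family of weak$^\ast$ open sets
$$
O_{F,k}=\set{z\in X^{\ast\ast}:\abs{z_\gamma}>1/k\text{ for some }\gamma\in F},
$$
where $F\subset\Gamma\setminus\Gamma_0$ is finite and $k\in\NN$. By compactness it lies in a single $O_{F,k}$. By compactness again, $(x+\ep B_{X^{\ast\ast}})\cap L_n\subset O_{F,k}$ for some $n$ with $x\in L_n$. This gives \eqref{eq:cover}.

Suppose now that $X$ has an $r$-norming Markushevich basis, and put $K_n=X$. The span of countably many basis vectors is $r$-normed by countably many elements of $V$. Add the indices that occur in these elements, and repeat this countably many times. We obtain a countable $\Gamma_1\supset\Gamma_0$ such that $\lspan\set{e_\gamma^\ast:\gamma\in\Gamma_1}$ is $r$-norming for $Y=\overline{\lspan}\set{e_\gamma:\gamma\in\Gamma_1}$. Then $r\norm{y}\leq\norm{y+z}$ for all $y\in Y$ and $z\in\lspan\set{e_\gamma:\gamma\notin\Gamma_1}$. So there is a bounded operator $Q$ on $X$ with $Qe_\gamma=0$ for $\gamma\in\Gamma_1$ and $Qe_\gamma=e_\gamma$ otherwise, and $x-Qx\in Y$ for all $x$. Put $c=r/(2+2\norm{Q})$.

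If $d(x,Y)>\ep$, then $\norm{Qx}>\ep$, so there is $f\in V$ with $\norm{f}\leq1$ and $f(Qx)>r\ep$. We can write $f\circ Q=\sum_{\gamma\in F}b_\gamma e_\gamma^\ast$ with $F\subset\Gamma\setminus\Gamma_1$ finite. This functional exceeds $r\ep/2$ on $U(x,c\ep)$. Hence \eqref{eq:cover} holds for any $k\geq2\sum_\gamma\abs{b_\gamma}/(r\ep)$.
\end{proof}

Let $m$ be an almost $\sigma$-additive probability charge on $X$. Apply Lemma \ref{lm:transversal} with $K=K_n$ and $s=s_k$, for all $n,k,N\in\NN$ and all rationals $0<a<b$. The union $\Gamma_0$ of the resulting countable sets works for all these data at once. Let $Y$ and $c$ be given by Claim \ref{cl:cover} for $\Gamma_0$.

Fix $\ep>0$ and a rational $t$ with $0<3t\leq c\ep$. Let $A_j$ consist of the points $x'$ that either satisfy $d(x',Y)\leq\ep$, or satisfy \eqref{eq:cover} for some $n,k\leq j$ and some $F\subset\Gamma\setminus\Gamma_0$ with $\abs{F}\leq j$. By the claim, $A_j$ increases to $X$.

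Suppose that $x\in[A_j]_t\setminus[Y]_{2\ep}$, and choose $x'\in A_j$ with $\norm{x-x'}<t$. Then $d(x',Y)>\ep$, so $x'$ satisfies the second alternative. Since $U(x,2t)\subset U(x',c\ep)$, the point $x$ belongs to the set $Z(\Gamma\setminus\Gamma_0)$ associated with $a=t$, $b=2t$, $N=j$ and some $K_n,s_k$ with $n,k\leq j$. There are finitely many such sets and all of them are null. Hence
$$
m([Y]_{2\ep})\geq m([A_j]_t)\to1 .
$$
As $\ep$ was arbitrary, $m([Y]_\ep)=1$ for every $\ep>0$.

Finally, let $F_j$ be increasing finite subsets of $Y$ with dense union. The sets $E_j=[F_j]_{2\ep}\cup(X\setminus[Y]_{2\ep})$ increase to $X$, and $[E_j]_\ep\cap[Y]_\ep\subset[F_j]_{3\ep}$. Therefore $m([F_j]_{3\ep})\to1$ for every $\ep>0$, and $m$ is tight.
\end{proof}

\end{document}
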